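# When are the Coxeter generators a smallest generating set?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Coxeter group with $n$ standard generators cannot be generated by fewer than $n$ elements unless some entry of its Coxeter matrix has the form $2^k$ or $3\cdot 2^k$. The hypothesis is independent of $n$, whereas the theorem of Carette and Weidmann requires all entries to be at least $6\cdot2^n$. We determine exactly which sets of entries force the standard generating set to have minimal size. We also give an asymptotically sharp bound on how far the rank can drop when all entries are large.

## 1. Introduction

Let $W=\langle S\mid s^2,\ (st)^{m_{st}}\rangle$ be a Coxeter group with $|S|=n\ge2$. Its *labels* are the finite numbers $m_{st}$ with $s\ne t$. Entries $m_{st}=\infty$ are allowed in every statement. The *rank* $d(G)$ of a group $G$ is its least number of generators.

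### Previous results

The rank of $W$ can be far below $n$, as symmetric groups show. To my knowledge, the best previous results are the following; see [CW, §1].

- Carette and Weidmann [CW] proved that $d(W)=n$ if all labels are at least $6\cdot2^n$.
- The equality also holds if all labels have a common prime factor, by the methods of Lustig and Moriah [LM, KZ].
- The rank is known for $n=3$ (Klimenko and Sakuma [KS]) and for trees of dihedral groups (Weidmann). Iterating an observation from [KZ], Weidmann also found examples with all labels at least $2^{n-2}$ and $d(W)<n$. See [W1, W2].
- A theorem of Peterson and Thom [PT] gives $d(W)\ge n/2$ if $\sum_{\{s,t\}}1/m_{st}<1$.

Weidmann's examples show that a hypothesis on the size of the labels alone must be exponential in $n$. We show that the real obstruction is arithmetic.

### New results

Call an integer $m\ge2$ *exceptional* if it has the form $2^k$ or $3\cdot2^k$.

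**Theorem 1.** *If no label is exceptional, then $d(W)=n$. It is even enough that no label divides $3\cdot2^n$.*

For example, $d(W)=n$ whenever all labels are odd and at least $5$. The second assertion contains the theorem of [CW], and excludes $2n+1$ labels instead of exponentially many. No exceptional number can be dropped from the first assertion, by the following classification.

**Theorem 2.** *Let $\Lambda\subseteq\{2,3,\dots\}$. Every Coxeter system $(W,S)$ with labels in $\Lambda$ satisfies $d(W)=|S|$ if and only if one of the following holds:*

1. *all elements of $\Lambda$ are even;*
2. *all elements of $\Lambda$ are divisible by $3$;*
3. *no element of $\Lambda$ is exceptional.*

Theorem 1 is a special case of a quantitative statement.

**Theorem 3.** *Suppose no label is $2,3,4$ or $6$, and put $d=d(W)$. Then there are $n-d$ distinct pairs $\{s,t\}$ with exceptional labels such that, summing over these pairs,*
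$$\sum\bigl(\lfloor\log_2m_{st}\rfloor-2\bigr)\le d-1 .$$
*In particular, if all labels are at least $2^k$, where $k\ge3$, then*
$$n-d(W)\le\frac{n-1}{k-1}.$$
*For every $n$ and $k\ge 3$ there is such a group with $n-d(W)=\lfloor (n-1)/(k+1)\rfloor$.*

The *exceptional graph* has vertex set $S$, with an edge for each pair whose label is exceptional. Let $c(W)$ be its number of components.

**Theorem 4.** *If all labels are at least $4$, then $d(W)\ge c(W)$.*

Corollary 7.2 gives a family in which equality holds. The last result removes the dependence on $n$ from the hypothesis of Peterson and Thom, when no label is $2$.

**Theorem 5.** *If all labels are at least $3$, then the subgroup $W^+$ of elements of even length has rank $n-1$, and $d(W)\ge n/2$.*

The lower bounds for $d(W)$ pass to every group mapping onto $W$. In particular, Theorem 1 holds for Artin groups. We do not obtain a formula for the rank of every Coxeter group.

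### Method

Like [CW], we simplify a graph representing a generating set, using Stallings folds [St] and exchanges of edges along relators in the spirit of [AO]. Our half-polygons are the "special paths" of [CW]. The ideas of halving a label and of collapsing dihedral subgraphs also come from that paper.

The argument of [CW] needs relators that are long compared with the Betti number of the whole graph. We replace this by a dichotomy for one letter at a time. While the relators containing each letter overlap little, edges can be exchanged freely. At the first moment when they overlap too much, their union has enough cycles to pay for all the letters in it, and we collapse it to one vertex.

## 2. Graphs and moves

In Sections 2–6 all labels are at least $4$.

A *graph* has a finite vertex set and, for each *letter* $s\in S$, a set of *$s$-edges*. An $s$-edge is a set of one vertex (a *loop*) or two vertices (a *link*). Edges with different letters are regarded as different. Graphs need not be connected. A walk reads a word in $S$.

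A graph is *folded* if distinct edges with the same letter are disjoint. A *quotient map* is a surjection of vertex sets taking $s$-edges to $s$-edges for all $s$. An *$\{s,t\}$-component* is a component of the graph left after deleting all edges with other letters. For $T\subseteq S$, the *rose* $R_T$ has one vertex and one loop for each letter of $T$.

If $\Gamma$ has $V$ vertices and $E$ edges, of which $L$ are loops, put
$$\delta(\Gamma)=E-V,\qquad \eta(\Gamma)=2\delta(\Gamma)-L .$$
Thus a link contributes $(1,2)$ to the vector $(\delta,\eta)$, a loop contributes $(1,1)$, and a vertex contributes $(-1,-2)$. In particular
$$(\delta,\eta)(R_T)=(|T|-1,\ |T|-2).$$
Vectors are compared coordinatewise.

We use three moves. In (R) and (J), $\{s,t\}$ is a pair with $m_{st}<\infty$. The walks use only these two letters, and their words are evaluated in the dihedral group $D_{st}$ of order $2m_{st}$.

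- **(F)** If $\{x,y\}$ and $\{x,z\}$ are distinct edges with the same letter, identify $y$ and $z$.
- **(R)** If a walk from $x$ to $y$ reads $t$, add the $t$-edge $\{x,y\}$.
- **(J)** If closed walks at $x$ and $y$ read $r$ and $trt$ respectively, where $r$ is a reflection, add the $t$-edge $\{x,y\}$.

Move (J) can enlarge the subgroup represented by the graph, so we count its uses. A *state* is a pair $(\Gamma,\tau)$ such that some sequence of moves, at most $\tau$ of them of type (J), turns $\Gamma$ into $R_S$. Put
$$\Phi(\Gamma,\tau)=2\delta(\Gamma)+\tau-\max(L,1).$$
Then $\Phi\le\eta+\tau$, with equality if $\Gamma$ has a loop.

**Lemma 2.1.**

(a) *If $(\Gamma,\tau)$ is a state and $\Gamma\to\Gamma'$ is a quotient map, then $(\Gamma',\tau)$ is a state.*

(b) *If $W$ is generated by $d$ elements, there is a state $(\Gamma,0)$ with $\delta\le d-1$ and $\Phi\le 2d-3$.*

*Proof.* (a) Push the moves forward one at a time, omitting those that become redundant.

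(b) Start with a wedge of $d$ circuits reading the generators. For each $s\in S$, some closed walk at the base vertex reads a word $w_s$ equal to $s$ in $W$. In the free product $F=\langle S\mid s^2\ (s\in S)\rangle$, the element $w_s^{-1}s$ is a product of finitely many conjugates $g(uv)^{m_{uv}}g^{-1}$.

For each such conjugate, attach to the base vertex a path reading $g(uv)^{m_{uv}-1}u$. The resulting graph $\Gamma$ has $\delta\le d-1$, and hence $\Phi(\Gamma,0)\le2d-3$.

Close up these relators by (R), and then fold completely. Each $s$ is now equal in $F$ to the word of a closed walk at the base vertex. In a folded graph a walk reading $uu$ is closed, so such subwords can be cancelled. Thus the base vertex carries every loop. The graph is connected and folded, so it is $R_S$. ∎

A *successor* of $(\Gamma,\tau)$ is a state $(\Gamma',\tau')$ with fewer vertices such that $\Gamma'$ contains a copy of $R_T$ whenever $\Gamma$ does. It is a *reduction* if neither $\delta$ nor $\Phi$ increases.

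A fold removes one vertex and at least one link, and increases neither $\delta$ nor $\eta$. By Lemma 2.1(a), a state that is not folded therefore has a reduction.

## 3. A peeling lemma

Let $\mathcal H$ be a finite indexed family of finite sets. For a subfamily $Z$, let $\mu_Z(x)$ be the number of its members containing $x$, and put
$$\sigma(Z)=\sum_{x\in\bigcup Z}\bigl(2-\mu_Z(x)\bigr)=2\Bigl|\bigcup Z\Bigr|-\sum_{g\in Z}|g| .$$
Call $\mathcal H$ *sparse* if $\sigma(Z)\ge2$ for every nonempty subfamily $Z$.

A *peeling* is an ordering of $\mathcal H$ together with a *pivot* in each member that belongs to no later member. Sparse families have peelings, because every nonempty subfamily has an element of multiplicity one.

**Lemma 3.1.** *Let $\mathcal H$ be sparse. Let $\mathcal F$ be a nonempty subfamily of pairwise disjoint sets, with union $A$. There is a peeling in which at most $|A|/2-1$ members outside $\mathcal F$ have their pivot in $A$.*

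*Proof.* Remove members one at a time, always using as pivot an element of multiplicity one in the remaining family. Choose this element outside $A$ whenever possible.

Call a family *stuck* if no element outside $A$ has multiplicity one. Let $Z_0\supset Z_1\supset\dots\supset Z_l=\emptyset$ be the stuck families that occur. The members with pivot in $A$ are exactly the first ones removed from $Z_0,\dots,Z_{l-1}$. Every member of $\mathcal F$ is among them, so $\mathcal F\subseteq Z_0$. Define
$$\psi(Z)=\sum_{g\in Z\setminus\mathcal F}|g\cap A|+\sum_{x\notin A}\max(\mu_Z(x)-2,\,0).$$
Neither sum increases when members are removed. Since $Z_0$ is stuck and contains $\mathcal F$, we have $\sigma(Z_0)=|A|-\psi(Z_0)$. Hence $\psi(Z_0)\le|A|-2$.

Suppose the first member removed from $Z_{i-1}$ is not in $\mathcal F$. It suffices to show that $\psi(Z_{i-1})-\psi(Z_i)\ge2$. The family $B=Z_{i-1}\setminus Z_i$ contains no member of $\mathcal F$, so the first sum drops by $\sum_{g\in B}|g\cap A|\ge1$.

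If $\psi$ drops by only $1$, then this number is $1$ and the second sum is unchanged. Each $x\in\bigcup B\setminus A$ then has multiplicity at most $2$ in $Z_{i-1}$. Both families are stuck, so its multiplicity falls from $2$ to $0$. This gives $\sigma(B)=1$, contrary to sparsity. ∎

## 4. Cells and surgery

A *cell of type $\{s,t\}$* is one of the following Schreier graphs of $D_{st}$, where $m=m_{st}<\infty$.

- A *polygon* is the Cayley graph, an alternating cycle of length $2m$.
- A *half-polygon* is the graph of $\langle r\rangle\backslash D_{st}$ for a reflection $r$. It is an alternating path with $m$ vertices and a loop at each end. The two loops have the same letter exactly when $m$ is even.

A link deleted from a polygon can be restored by (R). A link deleted from a half-polygon can be restored by (J): from each of its endpoints, walk to the loop on that side, around it, and back. Accordingly, define the *discount* of a cell $g$ by
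$$\rho(g)=(1,2)\ \text{ for a polygon},\qquad \rho(g)=(1,1)\ \text{ for a half-polygon}.$$
The *price* of a graph $Q$ is $p(Q)=(\delta,\eta)(Q)-\rho(Q)$ if $Q$ is a cell, and $p(Q)=(\delta,\eta)(Q)$ otherwise. Polygons have price $(-1,-2)$ and half-polygons have price $(0,-1)$.

Consider a move for the pair $\{s,t\}$ that adds a new edge to a folded graph. Call it *regular* if the result is folded and the $\{s,t\}$-component of the new edge is a cell $g$. We say that the move *completes* $g$.

Such a move increases $(\delta,\eta+\tau)$ by at most $\rho(g)$, where $\tau$ is the remaining allowance of (J)-moves. Indeed, a link completing a half-polygon joins two different $\{s,t\}$-components, so adding it uses a (J)-move.

### Setting for Sections 4 and 5

Let $(\Gamma,\tau)$ be a folded state with $\Gamma\ne R_S$. Fix a sequence of moves witnessing that it is a state, each of which changes the graph.

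An initial run of regular moves produces a folded graph $X$ with the same vertices as $\Gamma$. Let $\mathcal C$ be the set of cells completed and $\tau_X$ the remaining allowance. Each cell is a whole component for its pair of letters, so distinct cells of one type are disjoint. A regular move cannot create the first loop, so $X$ has a loop only if $\Gamma$ does.

For $u\in S$, let $\mathcal C_u$ be the family of cells in $\mathcal C$ whose type contains $u$, each regarded as its set of $u$-links. **Take the longest initial run of regular moves for which every $\mathcal C_u$ is sparse.**

The last move of the whole sequence is not regular, so the run is followed by a *next move*. Since $X$ is folded, this move adds an edge $e$.

Choose a peeling of each $\mathcal C_u$ and a linear order on $S$. The *pivot* of a cell is its pivot for the larger of its two letters. List the cells in decreasing order of their larger letter, breaking ties by the peeling for that letter. Then no pivot lies in a later cell. For a subgraph $Y\subseteq X$, put
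$$w(Y)=(\delta,\eta)(Y)-\sum_{g\in\mathcal C\text{ with pivot in }Y}\rho(g).$$
Our estimate for regular moves gives
$$w(X)+(0,\tau_X)\le\bigl(\delta(\Gamma),\ \eta(\Gamma)+\tau\bigr).\tag{1}$$

**Lemma 4.1 (surgery).** *Let $Y\subseteq X$, and let $Y\to Q$ be a quotient map that is not injective on vertices. Form $X'$ by gluing $Q$ to $X$ along this map. Put $\varepsilon=1$ if the next move has type (J) and the image of $e$ is present after folding $X'$. Otherwise put $\varepsilon=0$.*

*Then there is a successor $(\Gamma',\tau')$, containing every rose that $Q$ contains, with*
$$\bigl(\delta(\Gamma'),\eta(\Gamma')+\tau'\bigr)\le\bigl(\delta(\Gamma),\eta(\Gamma)+\tau\bigr)+p(Q)-w(Y)-(0,\varepsilon).$$
*If $p(Q)\le w(Y)+(0,\varepsilon)$, this successor is a reduction.*

*Proof.* By Lemma 2.1(a), applied to $X$ or to $X\cup e$, the pair $(X',\tau_X-\varepsilon)$ is a state. Let $\Gamma'$ have the vertices of $X'$ and the following edges:

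- the edges of $Q$, with one link omitted if $Q$ is a cell;
- the images of those edges of $X$ outside $Y$ that are not pivots.

No loop is omitted, so the required roses are present.

We recover $X'$ by restoring the omitted link of $Q$, and then the images of the pivots outside $Y$ in reverse order. When a pivot's turn comes, the images of all other edges of its cell are present. So $(\Gamma',\tau')$ is a state for $\tau'=\tau_X-\varepsilon+h$, where $h$ counts the half-polygons among $Q$ and the cells with pivot outside $Y$.

Identifying edges or turning links into loops does not increase $\delta$ or $\eta$. Hence
$$\bigl(\delta(\Gamma'),\eta(\Gamma')+\tau'\bigr)\le w(X)-w(Y)+p(Q)+(0,\tau_X-\varepsilon),$$
and (1) gives the stated inequality.

For the last assertion we must check $\Phi$. If $\Gamma$ has a loop, then $\Phi(\Gamma,\tau)=\eta(\Gamma)+\tau$ and we are done. Otherwise $\mathcal C$ contains no half-polygon. Then either $\tau'\le\tau$, or $Q$ is a half-polygon, in which case $\tau'\le\tau+1$ and $\Gamma'$ has at least two loops. In both cases $\Phi(\Gamma',\tau')\le2\delta(\Gamma)+\tau-1=\Phi(\Gamma,\tau)$. ∎

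## 5. The two ways a run can stop

**Lemma 5.1.** *Suppose the next move is not regular. Then either $(\Gamma,\tau)$ has a reduction, or there is a pair $\{s,t\}$ with $m_{st}$ even such that $\Gamma$ does not contain $R_{\{s,t\}}$ and both of the following hold:*

(a) *$(\Gamma,\tau-1)$ is a state for the Coxeter matrix in which $m_{st}$ is halved;*

(b) *$(\Gamma,\tau)$ has a successor containing $R_{\{s,t\}}$, for which $\delta$ increases by at most $1$ and $\Phi$ does not increase.*

*Proof.* Assume there is no reduction. Let the next move use the pair $\{s,t\}$ and add the $t$-edge $e=\{x,y\}$. Write $m=m_{st}$, $D=D_{st}$ and $R=R_{\{s,t\}}$.

Order $S$ with $s,t$ as its two smallest letters. Then a pivot with letter $s$ or $t$ belongs to a cell of type $\{s,t\}$. So an $\{s,t\}$-component $K$ has $w(K)=p(K)$ if $K\in\mathcal C$, and $w(K)=(\delta,\eta)(K)$ otherwise.

Since $X$ is folded, $K$ is an alternating cycle, or an alternating path possibly with loops at its ends. If $K\notin\mathcal C$, each row below gives a quotient map $K\to Q$, and Lemma 4.1 gives a reduction.

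| $K$ | $Q$ | $w(K)=p(Q)$ |
|---|---|---|
| cycle of length at least $4$ | cycle of length $2$ | $(0,0)$ |
| path with two loops and at least $2$ vertices | $R$ | $(1,0)$ |
| path with one loop and more than $m$ vertices | half-polygon | $(0,-1)$ |
| path with no loop and more than $2m$ vertices | polygon | $(-1,-2)$ |

These cases therefore do not occur. A component without loops is a $2$-cycle or embeds in a polygon. A component with a loop either is $R$, or embeds in a half-polygon and has $w=(0,-1)$. Note that $R$ and the $2$-cycle are themselves Schreier graphs of $D$.

Suppose $e$ could be added by (R) for this pair. Then both its ends lie in one component $K$, and $e$ is an edge of the Schreier graph containing $K$. This forces $e$ to be the last link of a polygon or the second loop of a half-polygon. The move would be regular.

So the move has type (J), with closed walks at $x,y$ reading $r,trt$. These walks have odd length, so the components $K_x$ and $K_y$ of $x$ and $y$ contain loops.

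*Suppose $K_x\ne K_y$.* Put $Y=K_x\cup K_y$. If one of the two is $R$, then $w(Y)\ge(1,-1)$, and $Y\to R$ gives a reduction with $\varepsilon=1$.

Otherwise embed both in the half-polygon $\Sigma=\langle r\rangle\backslash D$, sending $x$ to $\langle r\rangle$ and $y$ to $\langle r\rangle t$. If the images are disjoint, they contain different loops, so $Y\cup e\cong\Sigma$ and the move is regular. If they meet, let $Q$ be the image of $Y\cup e$. It is $\Sigma$ or a path with one loop. Thus $p(Q)=(0,-1)=w(Y)+(0,1)$, and again there is a reduction with $\varepsilon=1$.

*Hence $K_x=K_y=K$.* Since $e$ is new, $K\ne R$. So $K$ embeds in a half-polygon, in which $x$ has stabilizer $\langle r\rangle$. Let a walk in $K$ from $x$ to $y$ read $g\in D$. The stabilizer of $y$ has order two, so $g^{-1}rg=trt$. Thus $gt$ centralizes $r$.

That centralizer is $\{1,r\}$ if $m$ is odd. If $m$ is even it is $\{1,r,z,rz\}$, where $z=(st)^{m/2}$. Prefixing the closed walk at $x$ if necessary, we may assume $g=t$ or $g=zt$. The first case would let (R) add $e$. So $m$ is even and $g=zt$.

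After halving $m$, every move of our sequence remains valid, and this one becomes an (R)-move. This proves (a).

Since $zt\notin\{1,s,t\}$, the component $K$ has at least two vertices. Apply Lemma 4.1 to $K\to R$. Here $\varepsilon=1$ and $p(R)-w(K)-(0,1)=(1,0)$. As $\Gamma$ has a loop, this proves (b). Finally, if $\Gamma$ contained $R$, then $K\sqcup R\to R$ would give a reduction. ∎

The next lemma is the main step.

**Lemma 5.2.** *Suppose the next move is regular and no label is $4$ or $6$. Then $(\Gamma,\tau)$ has a reduction.*

*Proof.* Let $f$ be the cell completed by $e$. By the choice of the run, adding $f$ to $\mathcal C$ destroys sparsity.

**Step 1: making sparsity fail for only one letter.** Choose subgraphs $P_0\subset P_1\subset\dots\subset P_l=f-e$ as follows. If $f$ is a polygon, $P_0$ is a vertex. Otherwise $P_0$ consists of the loops of $f-e$ with their vertices. Each further step adds one link and one new vertex.

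Let $f_j$ be a copy of $f$ attached to $X$ along $P_j$ only, so that $f_l=f$. All links of $f_0$ are new, and it has at least two of each of its letters. So adding $f_0$ to $\mathcal C$ preserves sparsity.

Passing from $f_{j-1}$ to $f_j$ replaces one private link by a link of $X$. This changes the incidence pattern for only one letter. Take the first $j$ for which $\mathcal C^*=\mathcal C\cup\{f_j\}$ fails to be sparse for some letter $s$. Then $\mathcal C^*_u$ is sparse for every $u\ne s$.

Choose a nonempty $Z\subseteq\mathcal C^*_s$ with $\sigma(Z)\le1$. It contains $f_j$ and at least one other cell. Let $U$ be the union of its cells, as a graph, and let $T$ be the set of letters in $U$. For $u\in T\setminus\{s\}$, let $Z_u$ consist of the cells of $Z$ of type $\{s,u\}$. They are pairwise disjoint, and their $u$-links make up the set $A_u$ of all $u$-links of $U$.

**Step 2: choosing pivots.** For $u\in T\setminus\{s\}$, apply Lemma 3.1 to $Z_u\subseteq\mathcal C_u^*$. The number $k_u$ of cells outside $Z_u$ whose $u$-pivot lies in $A_u$ then satisfies
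$$k_u\le|A_u|/2-1.\tag{2}$$
Omitting $f_j$ gives a peeling of $\mathcal C_u$. For the remaining letters use any peelings.

Order $S$ with $s$ smallest. Then no pivot is an $s$-link, and a cell outside $Z$ whose type contains $s$ has its pivot outside $U$. For a cell whose type does not contain $s$, reversing the order on $S\setminus\{s\}$ switches the letter that supplies its pivot. So for one of these two orders, the number $k$ of cells outside $Z$ with pivot in $U$ satisfies
$$2k\le\sum_uk_u.\tag{3}$$
Use that order.

Let $Y\subseteq X$ be the union of $P_j$ and the cells of $Z\setminus\{f_j\}$. It has more than one vertex. We apply Lemma 4.1 to $Y\to R_T$.

The graph $P_j$ meets every component of $f-e$. So after gluing in $R_T$, folding collapses all of $f-e$ onto the rose. Thus $\varepsilon=1$ if the next move has type (J).

The graph $Y$ arises from $U$ by deleting the copy of $e$ and pruning hanging paths. Pruning does not change $(\delta,\eta)$. As in Section 4, the contribution of $e$ minus $(0,\varepsilon)$ is at most $\rho(f)$. Therefore
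$$w(Y)+(0,\varepsilon)\ \ge\ (w_1,w_2):=(\delta,\eta)(U)-\sum_{g\in Z}\rho(g)-k\,(1,2).$$
It remains to prove that $(w_1,w_2)\ge(|T|-1,|T|-2)=p(R_T)$.

**Step 3: counting.** For $g\in Z_u$, let $a,a'$ be its numbers of $s$-links and $s$-loops, and let $b,b'$ be its numbers of $u$-links and $u$-loops. Counting its vertices gives $2a+a'=2b+b'$. Write $\rho(g)=(1,\gamma)$.

Let $U$ have $N$ $s$-links and $N'$ $s$-loops. Then $N'\le\sum_Za'$, and $\sigma(Z)\le 1$ says that $2N\le1+\sum_Za$. Every vertex of $U$ lies on an $s$-edge, so $U$ has at most $2N+N'$ vertices. Each edge with another letter lies in exactly one cell of $Z$. Hence
$$2\delta(U)\ge2\sum_Z(b+b')-2N\ge\sum_Z(2b+2b'-a)-1,$$
$$\eta(U)\ge\sum_Z(2b+b')-2N-N'\ge\sum_Za-1.$$
With (3), this gives
$$2w_1\ge\sum_uI_u-1,\qquad w_2\ge\sum_uJ_u-1,\tag{4}$$
where $u$ runs over $T\setminus\{s\}$ and $I_u,J_u$ are the integers
$$I_u=\sum_{Z_u}(2b+2b'-a-2)-k_u,\qquad J_u=\sum_{Z_u}(a-\gamma)-k_u .$$
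Since $|A_u|=\sum_{Z_u}b$, inequality (2) gives
$$I_u\ge1+\sum_{Z_u}\alpha,\qquad J_u\ge1+\sum_{Z_u}\beta,$$
where $\alpha=\tfrac32b+2b'-a-2$ and $\beta=a-\gamma-\tfrac12b$. With $m=m_{su}$, the values are as follows.

| cell | $a$ | $b$ | $b'$ | $\gamma$ | $4\alpha$ | $4\beta$ |
|---|---|---|---|---|---|---|
| polygon | $m$ | $m$ | $0$ | $2$ | $2m-8$ | $2m-8$ |
| half-polygon, $m$ odd | $\frac{m-1}2$ | $\frac{m-1}2$ | $1$ | $1$ | $m-1$ | $m-5$ |
| half-polygon, two $s$-loops | $\frac m2-1$ | $\frac m2$ | $0$ | $1$ | $m-4$ | $m-8$ |
| half-polygon, two $u$-loops | $\frac m2$ | $\frac m2-1$ | $2$ | $1$ | $m+2$ | $m-2$ |

Odd labels are at least $5$ and even labels are at least $8$. So $\alpha>0$ and $\beta\ge0$ in every row. It follows that $I_u\ge2$ and $J_u\ge1$.

Now (4) gives $2w_1\ge2|T|-3$ and $w_2\ge|T|-2$. Since $w_1$ is an integer, $w_1\ge|T|-1$. ∎

## 6. The lower bounds

**Proof of the inequalities in Theorem 3.** Replace each non-exceptional label by its odd part, which is at least $5$. The new Coxeter group is a quotient of $W$, so it is generated by $d$ elements. All its even labels are exceptional.

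Start with the state from Lemma 2.1(b). As long as the graph is not $R_S$, pass to a reduction if there is one. If there is none, the graph is folded, and Lemmas 5.1 and 5.2 provide a pair $\{s,t\}$ with an even label. Then proceed as follows.

- If its current label exceeds $12$, halve it using Lemma 5.1(a). This keeps $\delta$ fixed and lowers $\Phi$ by $1$.
- If its current label is $8$ or $12$, pass to the successor in Lemma 5.1(b), and say that we *pay* for $\{s,t\}$.

Throughout, even labels remain exceptional and at least $8$. Every step lowers a label or the number of vertices, so the process ends at $R_S$. No pair is paid for twice, because its rose persists after the first payment.

Initially $\delta\le d-1$, and finally $\delta=n-1$. Only payments can increase $\delta$, each by at most $1$. So at least $n-d$ pairs are paid for.

Initially $\Phi\le2d-3$, and finally $\Phi\ge n-2$. No step increases $\Phi$, so there are at most $2d-n-1$ halvings.

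A pair with original label $m$ is halved $\lfloor\log_2m\rfloor-3$ times before it is paid for. Summing over $n-d$ of the paid pairs gives
$$\sum\bigl(\lfloor\log_2m_{st}\rfloor-2\bigr)\le(2d-n-1)+(n-d)=d-1.$$
If all labels are at least $2^k$, then $(n-d)(k-2)\le d-1$, which is $(n-d)(k-1)\le n-1$. ∎

**Proof of Theorem 1.** If no label divides $3\cdot2^n$, then no label is $2,3,4$ or $6$. If $d<n$, Theorem 3 gives an exceptional label $m$ with $\lfloor\log_2m\rfloor\le d+1\le n$. Such an $m$ divides $3\cdot2^n$, a contradiction. ∎

**Proof of Theorem 4.** Put $d=d(W)$, and again replace the non-exceptional labels by their odd parts. Take the graph from Lemma 2.1(b). For each component $B$ of the exceptional graph with $|B|\ge2$, add a disjoint rose $R_B$.

The resulting graph has $\delta\le d-1+n-c(W)$. It is a state for large $\tau$. Indeed, once the original graph has become $R_S$, a (J)-move with $r=t$ followed by a fold absorbs each added rose.

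Consider any state $(\Gamma,\tau)$ with $\Gamma\ne R_S$ that contains all these roses $R_B$. We show that it has a successor with no larger $\delta$. Iterating then gives $n-1\le d-1+n-c(W)$, as required.

We may assume that $\Gamma$ is folded, and form $X$ as in Section 4. Note that $\Gamma$ contains $R_{\{s,t\}}$ whenever $m_{st}$ is even. So if the next move is not regular, Lemma 5.1 gives a reduction. If $X$ has two loops with the same letter $s$, apply Lemma 4.1 to $R_{\{s\}}\sqcup R_{\{s\}}\to R_{\{s\}}$. This does not increase $\delta$.

In the remaining case the next move completes a cell $f$, and $X$ has at most one loop with each letter. No member of $\mathcal C\cup\{f\}$ is a half-polygon with an even label. Such a cell would have a loop in $X$, and the rose of its type would supply a second loop with that letter.

The construction in Lemma 5.2 therefore applies and gives (4). We have $\alpha>0$ except for polygons with $m=4$, where $\alpha=0$. Put $T_4=\{u\in T:m_{su}=4\}$. Then $I_u\ge1$ for $u\in T_4$ and $I_u\ge2$ otherwise. Hence $w_1\ge|T|-1-|T_4|$.

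If $T_4\neq\emptyset$, enlarge $Y$ by the copy of $R_{T_4\cup\{s\}}$ in $\Gamma$. Its loops with letters in $T_4$ are new to $Y$, and if its vertex is new then so is its $s$-loop. The first coordinate of $w(Y)$ thus rises by at least $|T_4|$. In all cases it is now at least $|T|-1$, so the surgery $Y\to R_T$ does not increase $\delta$. ∎

## 7. Small generating sets and sharpness

The following lemma is the mechanism behind the examples of Kaufmann–Zieschang and Weidmann; compare [CW, §3].

**Lemma 7.1.** *Let $H$ be a subgroup of a group $G$. Let $s\in H$ and $a\in G$ be involutions with $sa$ of odd order. If $gsg^{-1}\in H$, then $\langle H,a,g\rangle=\langle H,x\rangle$ for a single element $x$.*

*Proof.* Choose $y\in\langle s,a\rangle$ with $y^{-1}sy=a$, and put $x=gy$. Then $\langle H,x\rangle$ contains $x^{-1}(gsg^{-1})x=a$. It therefore contains $y$ and $g$. ∎

Suppose $m=m_{st}=2^kq$. Apply the lemma successively to $g=(st)^{m/2},(st)^{m/4},\dots,(st)^q$, using $gsg^{-1}=g^2s$. We obtain:

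$(*)$ *If $s\in H$ and $m_{sa_1},\dots,m_{sa_k}$ are odd, then $k$ extra generators suffice to adjoin $a_1,\dots,a_k$ and $(st)^q$ to $H$.*

**Corollary 7.2.** *Suppose all labels are at least $4$, and each component of the exceptional graph has a spanning tree whose labels are powers of $2$. Root these trees and orient them away from their roots. Suppose each tree edge $s\to t$ with label $2^k$ can be assigned $k$ isolated vertices $a$ of the exceptional graph with $m_{sa}$ odd, no vertex being used twice. Then $d(W)=c(W)$.*

*Proof.* Start with the roots of the nontrivial trees and the unassigned isolated vertices. Apply $(*)$ along the trees, moving outwards. This generates $W$ with $c(W)$ elements. Theorem 4 gives the reverse inequality. ∎

**The examples in Theorem 3.** Put $j=\lfloor(n-1)/(k+1)\rfloor$ and fix $s\in S$. Give $j$ of the pairs containing $s$ the label $2^k$. Give the remaining $n-1-j\ge jk$ such pairs the label $2^k+1$. Let all other entries be $\infty$. Corollary 7.2 gives $d(W)=n-j$. ∎

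**Proof of Theorem 2.** In case 1, $W$ maps onto $(\mathbb Z/2)^n$. In case 2, send $S$ to the maps $x\mapsto v_s-x$, where the $v_s$ form an affine basis of $\mathbb F_3^{\,n-1}$. The image is $\mathbb F_3^{\,n-1}\rtimes\{\pm1\}$, which has rank $n$. Case 3 is Theorem 1.

Suppose none of the three conditions holds. Then $\Lambda$ contains an odd number $q$, a number $r$ prime to $3$, and an exceptional number $m$. In the examples below, unspecified entries are $\infty$. A *pendant at $s$* is an additional generator $a$ with $m_{sa}=q$.

If $m=2^k$, take generators $s,t$ with $m_{st}=m$, and $k$ pendants at $s$. Then $n=k+2$, and $(*)$ gives $d(W)\le k+1$.

If $m=3\cdot2^k$, take generators $s,t,u,v$ with
$$m_{st}=m_{tu}=m_{uv}=m,\qquad m_{sv}=r.$$
Add $k$ pendants at $s$, $2k$ pendants at $u$, and one pendant $a$ at $t$. Thus $n=3k+5$.

Start with $H=\langle s,u,tv\rangle$. By $(*)$, adding $3k$ generators puts into $H$ the pendants at $s$ and $u$, together with $(st)^3$, $(ut)^3$ and $(uv)^3$. So $H$ contains $tstst$, $tutut$ and $vuvuv$.

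The element $g=tust$ conjugates $tstst$ to $tutut$. Apply Lemma 7.1 to the involutions $tstst=(ts)t(ts)^{-1}$ and $a'=(ts)a(ts)^{-1}$. One more generator puts both $g$ and $a'$ into $H$.

Now $H$ contains $h=(tv)^{-1}g(tv)=vusv$, and hence $h^{-1}(vuvuv)h=vsvsv$. So $(sv)^3\in H$. Since $r$ is prime to $3$, we get $sv\in H$, and then $v,t,a\in H$. Thus $H=W$ and $d(W)\le3k+4<n$. ∎

## 8. Proof of Theorem 5

We count cocycles, as in the method of [LM], using a Clifford algebra as the module. Let $A$ be the real Clifford algebra, of dimension $2^n$, with generators $e_s$ and relations
$$e_s^2=1,\qquad e_se_t+e_te_s=2\cos(2\pi/m_{st}),$$
where $2\pi/\infty=0$. If $3\le m=m_{st}<\infty$, then $y=e_se_t$ satisfies $y^2-2\cos(2\pi/m)\,y+1=0$. The roots of this quadratic are two distinct nontrivial $m$-th roots of unity. Hence
$$1+y+\dots+y^{m-1}=0.$$
So every affine map $v\mapsto yv+v_0$ of $A$ has trivial $m$-th power.

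Fix $s_0\in S$ and put $x_s=s_0s$, so that $x_{s_0}=1$. By Reidemeister–Schreier, $W^+$ has generators $x_s$ for $s\ne s_0$, and defining relators $(x_s^{-1}x_t)^{m_{st}}$ for $s,t\in S$.

For arbitrary $v_s\in A$ with $s\neq s_0$, let $x_s$ act on $A$ by $v\mapsto e_{s_0}e_sv+v_s$. The linear part of $x_s^{-1}x_t$ is $e_se_t$, so all relators hold. Thus the space of cocycles $Z^1(W^+,A)$ has dimension $(n-1)\dim A$.

A cocycle is determined by its values on any generating set, so $d(W^+)=n-1$. Schreier's inequality $d(W^+)\le2d(W)-1$ now gives $d(W)\ge n/2$. ∎
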